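\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[lem]{Example}
\newtheorem{rem}[lem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\gal}[2]{\mathrm{Gal}(#1/#2)}
\newcommand{\hs}[1]{\mathsf{h}(#1)}

\title[Relations of unramified Galois groups]{Unramified Galois Groups over Cyclotomic $\Z_p$-extensions Need Not Be Finitely Presented}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a prime $p$ and a number field $F$, let $G(F_\infty)$ be the Galois group of the maximal unramified pro-$p$ extension of the cyclotomic $\Z_p$-extension of $F$. We answer in the negative, for every $p$, the question whether $G(F_\infty)$ is always finitely presented. We construct cyclic fields $k$ of degree $p$ for which $G(k_\infty)$ is finitely generated, has cohomological dimension $2$, and has Schur multiplier free of rank $p$ over the Iwasawa algebra. We deduce that $G(F_\infty)$ is finitely generated but not finitely presented for almost all cyclic fields $F$ of degree $p$ and for almost all cyclotomic fields $F$.
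\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime number, let $F$ be a number field and let $F_\infty=\bigcup_nF_n$ be its cyclotomic $\Z_p$-extension. For an algebraic extension $E$ of $\Q$, let $\LL(E)$ be the maximal unramified pro-$p$ extension of $E$ and put $G(E)=\gal{\LL(E)}{E}$.

The $p$-class field tower groups $G(F_n)$ are finitely presented, by a theorem of Shafarevich. Their inverse limit is $G(F_\infty)$, the basic object of Ozaki's non-abelian Iwasawa theory, \cite{ozaki}. Its abelianisation is the classical Iwasawa module, so Iwasawa's conjecture that $\mu=0$ says exactly that $G(F_\infty)$ is finitely generated. The next question, which has been open since the beginnings of that theory (see Mizusawa's survey, \cite{miz:survey}), is whether $G(F_\infty)$ is always \emph{finitely presented}. The analogy with function fields suggests that it should be, since the pro-$p$ fundamental group of a smooth projective curve over an algebraically closed field has at most one relation. We show here that the answer is no, for every $p$.

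We work with sequences of six primes $q_1,\ldots,q_6$ subject to some explicit Chebotarev conditions. Any real cyclic field $k$ of degree $p$ and conductor $q_1\cdots q_6$ then has three properties:
\begin{enumerate}
\item\label{p:schur} $G(k_\infty)$ is finitely generated and has cohomological dimension $2$, and
\[
H_2(G(k_\infty),\Z_p)\cong\Lambda^p,
\]
where $\Lambda=\Z_p[[\gal{k_\infty}{k}]]$.

\item\label{p:growth} The number of generators of $G(k_n)$ is bounded, while the number of its relations is $p^{n+1}+O(1)$.

\item\label{p:spread} $G(F_\infty)$ fails to be finitely presented for every number field $F$ containing $k$. More generally, it fails whenever all the primes of $F$ above $q_1,\ldots,q_6$ have ramification index divisible by $p$.
\end{enumerate}
It follows from (\ref{p:spread}) that $G(F_\infty)$ is finitely generated but not finitely presented for a set of cyclic fields $F$ of degree $p$ which has density one, and for $F=\Q(\mu_m)$ with $m$ in a set of density one (Theorem \ref{thm:density}). When $p=2$ this includes almost all real and almost all imaginary quadratic fields. All of these results are unconditional.

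Much of the earlier work on $G(F_\infty)$ concerns fields for which the group is small, for instance abelian or metacyclic; see Okano, \cite{okano}, Mizusawa and Ozaki, \cite{mo}, and most recently Sasaki, \cite{sasaki}. Salle, \cite{salle}, bounded the numbers of generators and relations of the larger group $\gal{\LL(F_\infty)}{F}$, which is always finitely presented. Ray, \cite{ray}, has studied class field tower groups along $\Z_p$-extensions with $\mu>0$, where the number of generators is itself unbounded. Closer to our method, Blondeau, Lebacque and Maire, \cite{blm}, used Labute's theory of mild groups to show that the analogue of $\gal{\LL(F_\infty)}{F}$ has cohomological dimension $2$ once ramification is allowed at suitable auxiliary primes. Vogel, \cite{vogel}, has recently found imaginary quadratic fields $F$ for which $G(F)$ is mild.

We reach the unramified case by working over $\Q$, with a group $\GG$ in which the tame inertia groups have order $p$. Its presentation is a variant of those of Koch, \cite{koch}, and Mizusawa, \cite{miz:link}. As in Mizusawa's paper, the relation at $2$ involves R\'edei symbols when $p=2$. Since $\GG$ has torsion it cannot be mild, and the main step is to find a substitute for mildness. We take from Labute, \cite{labute}, and Schmidt, \cite{schmidt}, the idea of dividing the generators into two classes, and from Anick, \cite{anick}, and Forr\'e, \cite{forre}, the idea of deducing exactness from equality in an inequality of Golod--Shafarevich type.

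Section \ref{sec:pres} contains the choice of primes and the presentation of $\GG$. In section \ref{sec:res} we construct a resolution of length two for $\GG$. Properties (\ref{p:schur}) and (\ref{p:growth}) are read off from it in section \ref{sec:cyclic}. The final section treats property (\ref{p:spread}) and the density theorem, and ends with numerical examples for $p=2$ and $p=3$.

\textit{Notation:} `Unramified' always includes the infinite places. $\Q_n$ is the subfield of degree $p^n$ of $\Q_\infty$, and $F_n=F\Q_n$. We put $p^*=p$ if $p$ is odd and $p^*=4$ if $p=2$.

Generators and presentations are meant in the category of pro-$p$ groups. We write $d(G)=\dim H^1(G,\F_p)$ and $r(G)=\dim H^2(G,\F_p)$, so that $G$ is finitely presented if and only if both are finite. Commutators are $[x,y]=xyx^{-1}y^{-1}$.

The Hilbert series of a graded vector space $E$ is $\hs{E}=\sum_m(\dim E_m)t^m$. Inequalities between power series hold coefficient by coefficient.

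\section{Admissible Primes and a Koch Presentation}\label{sec:pres}

For a prime $q\equiv1\pmod{p^*}$, let $K(q)$ be the subfield of degree $p$ of $\Q(\mu_q)$. It is a real field. Let $\varepsilon_q$ be the fundamental unit of $\Q(\sqrt q)$, and let $\varepsilon_2=1+\sqrt2$. We define
\[
\begin{array}{lll}
W=\Q(\mu_{p^2},\sqrt[p]{p}),& W(q)=K(q)(\mu_p,\sqrt[p]{q})&\mbox{ if $p$ is odd,}\\[3pt]
W=\Q(\mu_8,\sqrt{\varepsilon_2}),& W(q)=K(q)(\sqrt{-1},\sqrt{\varepsilon_q})&\mbox{ if }p=2.
\end{array}
\]
These fields are Galois over $\Q$. The only prime ramifying in $W$ is $p$, and only $p$ and $q$ ramify in $W(q)$. Since $W$ is not abelian, it is strictly larger than $\Q(\mu_{pp^*})$.

We call a sequence $(q_1,\ldots,q_6)$ of distinct primes congruent to $1$ modulo $p^*$ \emph{admissible} if:
\begin{itemize}
\item[(A1)] $q_i\equiv1\pmod{pp^*}$ for $i=3,4,5,6$, but not for $i=1,2$;
\item[(A2)] $q_3$ and $q_4$ are inert in both $K(q_1)$ and $K(q_2)$, and $q_5$ and $q_6$ are inert in both $K(q_3)$ and $K(q_4)$;
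\item[(A3)] $q_3$ and $q_4$ split completely in $W$, while neither $q_5$ nor $q_6$ does;
\item[(A4)] $q_4$ splits completely in $W(q_3)$.
\end{itemize}
A shorter sequence $(q_1,\ldots,q_j)$ is called admissible if it satisfies all the requirements above which involve only its own terms.

\begin{lem}\label{lem:cheb}
Let $0\leq j<6$ and let $(q_1,\ldots,q_j)$ be admissible. The primes $q$ for which $(q_1,\ldots,q_j,q)$ is admissible have positive density.
\end{lem}
\begin{proof}
For $j\leq1$ this is Dirichlet's theorem. For $j=2,3$ put $E=K(q_1)K(q_2)$, and for $j=4,5$ put $E=K(q_3)K(q_4)$. Put $E'=W\cdot W(q_3)$ if $j=3$, and $E'=W$ otherwise.

The Frobenius of $q$ is required to be nontrivial on both of the named subfields of $E$. On $E'$ it is required to be trivial if $j=2,3$, and to be a nontrivial element of $\gal{W}{\Q(\mu_{pp^*})}$ if $j=4,5$. No prime ramifies in both $E$ and $E'$, so $E\cap E'=\Q$. The requirements are therefore compatible, and Chebotarev's theorem applies.
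\end{proof}

We now fix an admissible sequence $(q_1,\ldots,q_6)$ and a cyclic field $k$ of degree $p$ and conductor $q_1\cdots q_6$. The field $k$ is real. Put $q_0=p$, $K_0=\Q_1$ and $K_i=K(q_i)$ for $1\leq i\leq6$, and let
\[
M=\LL(k_\infty),\qquad\GG=\gal{M}{\Q}.
\]
By Abhyankar's lemma, a pro-$p$ extension $E/\Q$ is contained in $M$ if and only if
\begin{equation}\label{eq:M}
\begin{array}{l}
E\Q_\infty/\Q_\infty\mbox{ is unramified outside }q_1,\ldots,q_6,\mbox{ and}\\
\mbox{the ramification indices of }q_1,\ldots,q_6\mbox{ in $E$ divide $p$.}
\end{array}
\end{equation}
In particular $K_0,\ldots,K_6\subset M$. The inertia groups in $\GG$ above $q_1,\ldots,q_6$ have order $p$, and those above $p$ map isomorphically onto $\gal{\Q_\infty}{\Q}$.

Let $\FF$ be the free pro-$p$ group on $x_0,\ldots,x_6$. We use the same letters for elements of $\FF$ and for their images in quotients of $\FF$.

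\begin{lem}\label{lem:pres}
There are elements $r_0,y_1,\ldots,y_6$ of $\FF$ such that, with $r_i=[x_i,y_i]$ for $1\leq i\leq6$,
\[
\GG=\langle x_0,\ldots,x_6\mid x_1^p,\ldots,x_6^p,\ r_0,r_1,\ldots,r_6\rangle .
\]
Here each $x_i$ generates an inertia group above $q_i$, and $y_i$ is a lift of Frobenius at the same prime. If $p$ is odd then $r_0=[x_0,y_0]$, with $y_0$ a lift of Frobenius at $p$.
\end{lem}
\begin{proof}
Let $\mathfrak G$ be the Galois group of the maximal pro-$p$ extension of $\Q$ unramified outside $\{q_0,\ldots,q_6,\infty\}$. For $i\geq1$ let $x_i$ generate an inertia group at $q_i$. Let $x_0$ be an element of an inertia group at $p$ which restricts to a generator of $\gal{\Q_\infty}{\Q}$. By the Kronecker--Weber theorem these elements, together with a complex conjugation $c$ if $p=2$, form a minimal set of generators of $\mathfrak G$.

By Koch's theorem (\cite{koch}, Chapter 11), $\mathfrak G$ is defined by the local relations
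\[
y_ix_iy_i^{-1}=x_i^{q_i}\qquad(1\leq i\leq6),
\]
together with $c^2=1$ if $p=2$. No relation at $p$ is needed: for odd $p$ the local pro-$p$ group is free, and for $p=2$ one of the local relations may be omitted.

Let $D$ be the Galois group of the maximal pro-$p$ extension of $\Q_p$. Let $J\subset D$ be the subgroup fixing both the cyclotomic and the unramified $\Z_p$-extension, so that $D/J\cong\Z_p^2$. By (\ref{eq:M}), we obtain $\GG$ from $\mathfrak G$ by killing $c$, the elements $x_1^p,\ldots,x_6^p$ and the image of $J$. Once $x_i^p=1$, the relation at $q_i$ becomes $[x_i,y_i]=1$. It remains to show that $J$ is generated by one element as a normal subgroup of $D$.

If $p$ is odd, local class field theory shows that $J=[D,D]$ and that $D$ is generated by a preimage of $x_0$ in the inertia group and a lift of Frobenius. So $J$ is normally generated by their commutator.

If $p=2$, consider the exact sequence of cohomology groups with coefficients in $\F_2$
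\[
0\to H^1(D/J)\to H^1(D)\to H^1(J)^D\to H^2(D/J)\to H^2(D).
\]
The first two terms have dimensions $2$ and $3$. The group $H^2(D/J)$ is spanned by the cup product of the characters of $\Q_2(\sqrt2)$ and $\Q_2(\sqrt5)$. The Hilbert symbol $(2,5)_2$ is $-1$, so the last map is injective. Hence $\dim H^1(J)^D=1$, as required.
\end{proof}

For $0\leq m\leq6$ let $\chi_m:\GG\to\F_p$ be the character which cuts out $K_m$ and has $\chi_m(x_m)=1$. As $K_m$ is ramified only at $q_m$, we have $\chi_m(x_i)=0$ for $i\neq m$. Thus $d(\GG)=7$, and all the relators lie in the Frattini subgroup of $\FF$.

Identify $\F_p[[\FF]]$ with $\F_p\langle\langle X_0,\ldots,X_6\rangle\rangle$, where $X_i=x_i-1$. Then
\[
r_j=1+\rho_j+(\mbox{terms of degree}\geq3),\qquad\rho_j=\sum_{a,b}c_j(a,b)X_aX_b.
\]
Whenever $r_j=[x_j,y_j]$, that is, unless $p=2$ and $j=0$, we have
\begin{equation}\label{eq:rho}
\rho_j=\sum_{m\neq j}\ell_{jm}(X_jX_m-X_mX_j),\qquad\ell_{jm}=\chi_m(y_j).
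\end{equation}
Here $\ell_{jm}=0$ if and only if $q_j$ splits in $K_m$.

For the remaining relator we use the following form of a classical criterion of R\'edei and Scholz (compare \cite{lemm}, Chapter 5).

\begin{lem}\label{lem:redei}
Let $p=2$. Let $0\leq a\leq6$ and $1\leq b\leq6$, and suppose that $q_b$ splits in $K_a=\Q(\sqrt{q_a})$. Let $\mathfrak q$ be a prime of $K_a$ above $q_b$. The following are equivalent:
\begin{itemize}
\item[(i)] $c_j(a,b)=0$ for all $0\leq j\leq6$;
\item[(ii)] $c_j(b,a)=0$ for all $0\leq j\leq6$;
\item[(iii)] $\varepsilon_{q_a}$ is a square modulo $\mathfrak q$.
\end{itemize}
\end{lem}
\begin{proof}
The upper unitriangular $3\times3$ matrices over $\F_2$ form a dihedral group of order $8$. Map $\FF$ onto it by the homomorphism $\phi_{ab}$ sending $x_a$ to $1+E_{12}$, $x_b$ to $1+E_{23}$ and the other generators to $1$. Then $\phi_{ab}(x_i^2)=1$ and $\phi_{ab}(r_j)=1+c_j(a,b)E_{13}$. So (i) says that $\phi_{ab}$ factors through $\GG$. Since $\phi_{ab}$ and $\phi_{ba}$ have the same kernel, (i) and (ii) are equivalent.

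The class number of $K_a$ is odd and $-1$ is a square modulo $\mathfrak q$. By class field theory, (iii) therefore holds if and only if $K_a$ has a quadratic extension $E$ ramified at $\mathfrak q$ and at no other place.

Suppose that $E$ exists. Its conjugate $E'$ is ramified only at the other prime above $q_b$. Thus $N=EE'$ is a totally real Galois extension of $\Q$ of degree $8$, unramified over $K_a$ outside $q_b$, in which $q_a$ and $q_b$ have ramification index $2$. By (\ref{eq:M}), $N\subset M$. In $\gal{N}{\Q}$ the elements $x_a$ and $x_b$ have order $2$ and the other generators are trivial. A group of order $8$ generated by two involutions is dihedral, so $\FF\to\gal{N}{\Q}$ has the same kernel as $\phi_{ab}$. This proves (i).

Conversely, suppose that $\phi_{ab}$ factors through $\GG$, and let $N\subset M$ be the field it cuts out. Then $\gal{N}{K_a}=\langle x_b,z\rangle$, where $z$ is the central involution. This subgroup contains no conjugate of $x_a$, so $N/K_a$ is unramified outside $q_b$. The two primes of $K_a$ above $q_b$ have inertia groups $\langle x_b\rangle$ and $\langle x_bz\rangle$. The fixed field of one of these two groups is the required extension $E$.
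\end{proof}

We divide the indices into the two classes
\[
U=\{0,3,4\},\qquad V=\{1,2,5,6\},
\]
and we partition $U\times V$ into seven blocks, one for each relator $r_j$:
\[
\begin{array}{ll}
T_0=\{0\}\times\{5,6\},&T_j=\{0\}\times\{j\}\quad(j=1,2),\\[3pt]
T_j=\{j\}\times\{1,2\}\quad(j=3,4),\qquad&T_j=\{3,4\}\times\{j\}\quad(j=5,6).
\end{array}
\]

\begin{lem}\label{lem:blocks}
Let $0\leq j\leq6$.

(a) $c_j(a,b)=0$ for $a,b\in U$, except possibly when $p=2$ and $a=b\in\{3,4\}$.

(b) $c_j(a,b)\neq0$ for all $(a,b)\in T_j$.

(c) $c_j(a,b)=0$ for all $(a,b)\in T_i$ with $i<j$.
\end{lem}
\begin{proof}
Conditions (A1) and (A2) say that
\begin{gather*}
\ell_{10},\ \ell_{20}\neq0,\qquad\ell_{30}=\ell_{40}=\ell_{50}=\ell_{60}=0,\\
\ell_{j1},\ \ell_{j2}\neq0\quad(j=3,4),\qquad\ell_{j3},\ \ell_{j4}\neq0\quad(j=5,6).
\end{gather*}
Condition (A4) gives $\ell_{43}=0$. It also gives $\ell_{34}=0$: for odd $p$ because $q_3$ is a $p$th power modulo $q_4$, and for $p=2$ by quadratic reciprocity.

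Let $j\geq1$. By (\ref{eq:rho}), every word occurring in $\rho_j$ contains $X_j$. Parts (a) and (b) follow at once from the values just listed. The index $j$ occurs in a block $T_i$ with $i<j$ only when $i=0$ and $j\in\{5,6\}$, and then $\ell_{j0}=0$. This proves (c).

Let $j=0$, so that (c) is empty. If $p$ is odd and $m\geq3$, then $\ell_{0m}=0$ if and only if $p$ is a $p$th power modulo $q_m$, that is, if and only if $q_m$ splits completely in $W$. So (a) and (b) follow from (A3) and (\ref{eq:rho}).

Finally let $j=0$ and $p=2$. The relator $r_0$ is killed by the map $\FF\to\gal{\Q_\infty}{\Q}=\langle x_0\rangle$, which sends $x_1,\ldots,x_6$ to $1$. Hence $c_0(0,0)=0$. By (A3) and (A4), condition (iii) of Lemma \ref{lem:redei} holds for $(a,b)=(0,3)$, $(0,4)$ and $(3,4)$, and this completes (a). By (A1) and (A3), that lemma applies to $(0,b)$ for $b=5,6$, and there condition (iii) fails. So $c_i(0,b)\neq0$ for some $i$. By part (c), the only possibility is $i=0$.
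\end{proof}

\section{Hilbert Series and a Resolution of Length Two}\label{sec:res}

Let $R=\F_p[[\GG]]$, let $I$ be its augmentation ideal and let $A=\bigoplus_mI^m/I^{m+1}$. We will use the power series
\[
\eta=\frac{1+t+\cdots+t^{p-2}}{1+t+\cdots+t^{p-1}},\qquad\omega=1+6\eta,\qquad Q=1-t\omega+t^2\omega.
\]

\begin{lem}\label{lem:upper}
$\hs{A}\leq Q^{-1}$.
\end{lem}
\begin{proof}
Let $B=\F_p\langle X_0,\ldots,X_6\rangle/(X_1^p,\ldots,X_6^p)$. It has a basis of \emph{reduced words}, namely those containing none of $X_1^p,\ldots,X_6^p$. Since $x_i^p-1=X_i^p$, the algebra $A$ is a quotient of $B$, and every $\rho_j$ maps to zero in $A$.

Let $B_U$ and $B_V$ be the subalgebras generated by the letters with indices in $U$ and in $V$, and let $h_U$ and $h_V$ be their Hilbert series. Sorting reduced words by their last or first letter, we see that their augmentation ideals are
\[
B_U^+=\bigoplus_{a\in U}B_UX_a,\qquad B_V^+=\bigoplus_{b\in V}X_bB_V.
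\]
Clearly $\hs{B_UX_0}=th_U$. For $a=3,4$, a reduced word of $B_U$ is uniquely of the form $wX_a^s$ with $0\leq s<p$ and $w$ not ending in $X_a$. Hence $\hs{B_UX_a}=t\eta h_U$. Likewise $\hs{X_bB_V}=t\eta h_V$ for $b\in V$. Therefore $h_U^{-1}=1-t-2t\eta$ and $h_V^{-1}=1-4t\eta$, so that
\begin{equation}\label{eq:hUV}
h_U^{-1}+h_V^{-1}-1=1-t\omega.
\end{equation}

Let $\alpha,\beta\in\F_p^\times$, and suppose that $z\in B_U$ satisfies $z(\alpha X_3+\beta X_4)=0$. Then $zX_3=zX_4=0$. Every reduced word occurring in $z$ must then end both in $X_3$ and in $X_4$, so $z=0$. The same argument works in $B_V$. Thus, for distinct $b,b'\in V$,
\begin{equation}\label{eq:regular}
\hs{B_U(\alpha X_3+\beta X_4)}=th_U,\qquad\hs{(\alpha X_b+\beta X_{b'})B_V}=th_V.
\end{equation}

Now consider the $(B_U,B_V)$-bimodule
\[
B_U^+B_V^+\cong B_U^+\otimes B_V^+=\bigoplus_{(a,b)\in U\times V}B_UX_a\otimes X_bB_V.
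\]
It is bigraded by the numbers of letters from $U$ and from $V$. Put
\[
\rho_j'=\sum_{(a,b)\in U\times V}c_j(a,b)X_aX_b.
\]
Let $\RR_j$ be the sub-bimodule generated by $\rho_j',\ldots,\rho_6'$, with $\RR_7=0$. Let $\mathrm{pr}_j$ be the projection onto the summands indexed by $T_j$.

By Lemma \ref{lem:blocks} (c), $\mathrm{pr}_j$ kills $\RR_{j+1}$. So it maps $\RR_j/\RR_{j+1}$ onto $B_U\,\mathrm{pr}_j(\rho_j')B_V$. One factor of $T_j$ is a single point, so $\mathrm{pr}_j(\rho_j')$ is the tensor product of two linear forms, and by Lemma \ref{lem:blocks} (b) all its coefficients on $T_j$ are nonzero. By (\ref{eq:regular}) and the preceding computations, the Hilbert series of $B_U\,\mathrm{pr}_j(\rho_j')B_V$ is
\[
\begin{array}{ll}
th_U\cdot th_V&\mbox{ for }j=0,\\
th_U\cdot t\eta h_V&\mbox{ for }j=1,2,5,6,\\
t\eta h_U\cdot th_V&\mbox{ for }j=3,4.
\end{array}
\]
Adding these gives $\hs{\RR_0}\geq t^2\omega h_Uh_V$. Choose a bigraded vector space complement $C$ of $\RR_0$ in $B_U^+B_V^+$. Then, by (\ref{eq:hUV}),
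\begin{equation}\label{eq:C}
\hs{C}\leq(h_U-1)(h_V-1)-t^2\omega h_Uh_V=1-h_Uh_VQ.
\end{equation}

We claim that $A$ is spanned by the images of the subspaces $B_VC^sB_U$ of $B$, for $s\geq0$. Define the \emph{type} of a word by replacing each letter by the name, $U$ or $V$, of its class. Order the types of a given length lexicographically, with $V<U$. We show by induction on the type that every reduced word maps into the stated span.

A reduced word factors as $v\,w_1\cdots w_s\,u$, with words $v\in B_V$, $w_i\in B_U^+B_V^+$ and $u\in B_U$. Write each $w_i$ as the sum of an element of $C$ and an element of $\RR_0$ of the same bidegree, and expand the product. One term lies in $B_VC^sB_U$. The others are linear combinations of products $w\rho_j'w'$, where $w$ and $w'$ are words and all words occurring in the product have the original type. By Lemma \ref{lem:blocks} (a), and because $X_3^2=X_4^2=0$ in $B$ when $p=2$, the element $\rho_j'$ is equal in $A$ to a combination of words of types $VU$ and $VV$. So $w\rho_j'w'$ is equal in $A$ to a combination of words of the same length and smaller type. This proves the claim.

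From the claim and (\ref{eq:C}) we get
\[
\hs{A}\leq h_Uh_V\sum_{s\geq0}\hs{C}^s\leq h_Uh_V\sum_{s\geq0}(1-h_Uh_VQ)^s=Q^{-1}.\qedhere
\]
\end{proof}

Let $N$ be the kernel of $\FF\to\GG$. Recall the exact sequence of left $R$-modules
\[
0\to N^{\mathrm{ab}}/p\stackrel{\partial}{\longrightarrow}\bigoplus_{i=0}^6Re_i\stackrel{\pi}{\longrightarrow}R\to\F_p\to0
\]
(see \cite{nsw}, section 5.6). Here $\pi(e_i)=X_i$, and if $w\in N$ and $w-1=\sum_iw_iX_i$ in $\F_p[[\FF]]$, then $\partial w=\sum_iw_ie_i$. The image of $\partial$ is generated by the images of the relators.

For $i\geq1$ we have $\partial(x_i^p)=X_i^{p-1}e_i$. Moreover $[x_i^p,y_i]$ is the product of the conjugates $x_i^sr_ix_i^{-s}$ for $s=p-1,\ldots,0$, and $1+x_i+\cdots+x_i^{p-1}=X_i^{p-1}$. Therefore
\[
X_i^{p-1}\,\partial r_i=\partial[x_i^p,y_i]=(1-y_i)X_i^{p-1}e_i.
\]
It follows that if we put
\[
P=Re_0\oplus\bigoplus_{i=1}^6\left(R/RX_i^{p-1}\right)e_i,
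\]
then $e_j\mapsto\partial r_j$ defines an endomorphism $\delta$ of $P$, and the sequence
\begin{equation}\label{eq:partial}
P\stackrel{\delta}{\longrightarrow}P\stackrel{\pi}{\longrightarrow}R\to\F_p\to0
\end{equation}
is exact. Since the $r_j$ have no linear terms, $\delta(P)\subset IP$.

\begin{lem}\label{lem:P}
The graded module $\bigoplus_mI^mP/I^{m+1}P$ has Hilbert series $\omega\,\hs{A}$.
\end{lem}
\begin{proof}
By the theorem of Jennings and Quillen, $A$ is the restricted enveloping algebra of the graded Lie algebra of the Zassenhaus filtration of $\GG$ (\cite{ddms}, Chapter 12). Fix $i\geq1$. Then $X_i$ is a nonzero element of degree one of this Lie algebra. Apply the Poincar\'e--Birkhoff--Witt theorem to an ordered homogeneous basis whose last element is $X_i$. It gives a homogeneous basis of $A$ of the form $\{b_\nu X_i^s\}$, where $0\leq s<p$.

Lift each $b_\nu$ to $R$. The products $b_\nu X_i^s$ of degree less than $m$ form a basis of $R/I^m$. As $X_i^p=0$ in $R$, the image of $RX_i^{p-1}$ in $R/I^m$ is spanned by those with $s=p-1$. So the summand $R/RX_i^{p-1}$ contributes $\eta\,\hs{A}$, and the lemma follows.
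\end{proof}

\begin{thm}\label{thm:res}
For every $m\geq1$ the map
\[
\delta_m:P/I^{m-1}P\to P/I^mP
\]
induced by $\delta$ is injective. Consequently the sequence
\[
0\to P\stackrel{\delta}{\longrightarrow}P\stackrel{\pi}{\longrightarrow}R\to\F_p\to0
\]
is exact.
\end{thm}
\begin{proof}
Put $I^m=R$ for $m\leq0$. Since $\pi(I^mP)=I^{m+1}$, the sequence (\ref{eq:partial}) gives for each $m\geq0$ an exact sequence of finite-dimensional spaces
\[
0\to\ker\delta_m\to P/I^{m-1}P\to P/I^mP\to R/I^{m+1}\to\F_p\to0.
\]
Let $\kappa=\sum_m(\dim\ker\delta_m)t^m$. Counting dimensions with Lemma \ref{lem:P}, we find
\[
\kappa=\frac{t^2\omega\,\hs{A}-t\omega\,\hs{A}+\hs{A}-1}{1-t}=\frac{Q\,\hs{A}-1}{1-t}.
\]
By Lemma \ref{lem:upper} we have $1\leq\hs{A}\leq Q^{-1}$. Hence
\[
0\leq\kappa\leq\kappa Q^{-1}=\frac{\hs{A}-Q^{-1}}{1-t}\leq0.
\]
Thus every $\delta_m$ is injective, and $\ker\delta\subset\bigcap_mI^mP=0$.
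\end{proof}

\section{Relation Ranks: Cyclic Fields with Six Ramified Primes}\label{sec:cyclic}

We keep the field $k$ of section \ref{sec:pres}, and we put $\Lambda=\Z_p[[\gal{k_\infty}{k}]]$. Note that $x_0$ fixes $k$ and generates $\gal{\Q_\infty}{\Q}$, while each of $x_1,\ldots,x_6$ fixes $\Q_\infty$ and generates $\gal{k}{\Q}$.

\begin{thm}\label{thm:main}
The group $G(k_\infty)$ is finitely generated and has cohomological dimension $2$, and $H_2(G(k_\infty),\Z_p)\cong\Lambda^p$. In particular, $G(k_\infty)$ is not finitely presented.
\end{thm}
\begin{proof}
Write $G=G(k_\infty)$ and $\HH=\gal{M}{k}$. By Iwasawa's theorem, $G^{\mathrm{ab}}$ is a finitely generated torsion $\Lambda$-module (\cite{wash}, Chapter 13). Its $\mu$-invariant is zero by the theorem of Ferrero and Washington, \cite{fw}, since $k$ is abelian. So $G$ is finitely generated.

For each $i\geq1$, the elements $1,X_i,\ldots,X_i^{p-1}$ form a basis of $R$ as a left $\F_p[[\HH]]$-module, and $RX_i^{p-1}=\F_p[[\HH]]X_i^{p-1}$. Thus $P$ is free of finite rank over $\F_p[[\HH]]$, and Theorem \ref{thm:res} gives a free resolution of $\F_p$ over this ring. Hence $\HH$ has cohomological dimension at most $2$. As the two copies of $P$ cancel, its Euler characteristic is
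\[
1-d(\HH)+r(\HH)=p.
\]

The minimal free resolution of $\Z_p$ over $\Z_p[[\HH]]$ therefore has length two and ranks $1$, $d(\HH)$, $r(\HH)$. Taking $G$-coinvariants, we get a complex
\[
0\to\Lambda^{r(\HH)}\to\Lambda^{d(\HH)}\to\Lambda\to0
\]
whose homology is $H_*(G,\Z_p)$. Both $H_0(G,\Z_p)=\Z_p$ and $H_1(G,\Z_p)=G^{\mathrm{ab}}$ are $\Lambda$-torsion, so $H_2(G,\Z_p)$ has rank $p$. It is the kernel of a map of finitely generated free modules over a regular local ring of dimension $2$, and hence it is free.

Finally, $H_2(G,\F_p)$ contains the infinite group $H_2(G,\Z_p)/p$. So $r(G)$ is infinite, and the cohomological dimension of the closed subgroup $G$ of $\HH$ is exactly $2$.
\end{proof}

The injectivity of the individual maps $\delta_m$ also controls the finite layers.

\begin{thm}\label{thm:layers}
For all $n\geq1$,
\[
r(G(k_n))-d(G(k_n))=p^{n+1}+p-1-z_n\quad\mbox{with }0\leq z_n\leq7p(p+1).
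\]
Moreover $d(G(k_n))$ is bounded, so that $r(G(k_n))=p^{n+1}+O(1)$.
\end{thm}
\begin{proof}
Write $G_n=G(k_n)$. It is a quotient of $G(k_\infty)$, since $k_\infty/k_n$ is totally ramified above $p$. So $d(G_n)$ is bounded.

The nontrivial inertia groups of $M/k_n$ are the $\GG$-conjugates of $\langle x_0^{p^n}\rangle$. Thus $\bar\GG=\gal{\LL(k_n)}{\Q}$ is obtained from $\GG$ by adding the relator $x_0^{p^n}$. Let $\bar R=\F_p[[\bar\GG]]=R/(X_0^{p^n})$, with augmentation ideal $\bar I$, and put
\[
\bar P=\bar R\otimes_RP,\qquad\bar P'=\bar P/\bar RX_0^{p^n-1}e_0.
\]
The argument which gave (\ref{eq:partial}) now gives an exact sequence
\begin{equation}\label{eq:layer}
0\to Z\to\bar P\to\bar P'\to\bar R\to\F_p\to0,
\end{equation}
in which $Z$ is defined as the kernel. For $m=p^n-1$ we have $\bar P/\bar I^{m-1}\bar P=P/I^{m-1}P$ and $\bar P'/\bar I^m\bar P'=P/I^mP$. By Theorem \ref{thm:res}, therefore,
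\[
Z\subset\bar I^{\,p^n-2}\bar P.
\]

For each $i\geq1$, the products $X_0^bX_i^a$ with $0\leq a<p$ and $0\leq b<p^n$ form a basis of $\bar R$ as a left $\F_p[[G_n]]$-module, and so do the products $X_i^aX_0^b$. It follows that $\bar R$, $\bar P$ and $\bar P'$ are free over $\F_p[[G_n]]$, that $\bar R$ has rank $p^{n+1}$, and that the rank of $\bar P$ exceeds that of $\bar P'$ by $p$. Continue (\ref{eq:layer}) to a free resolution and take $G_n$-coinvariants. This gives
\[
1-d(G_n)+r(G_n)=p^{n+1}+p-z_n,
\]
where $z_n$ is the dimension of the image of $Z$ in $\bar P_{G_n}$.

Now $\bar P_{G_n}$ is generated by seven elements over the commutative ring
\[
\F_p[\gal{k_n}{\Q}]=\F_p[X_0,X_1]/(X_0^{p^n},X_1^p).
\]
This ring has at most $p(p+1)$ nonzero monomials of degree at least $p^n-2$. Hence $z_n\leq7p(p+1)$.
\end{proof}

\begin{rem}
Shafarevich's bound gives $r(G(k_n))-d(G(k_n))\leq[k_n:\Q]=p^{n+1}$. Theorem \ref{thm:layers} shows that this bound is attained throughout the tower, up to a bounded error.
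\end{rem}

\section{Relation Ranks: General Number Fields}\label{sec:general}

A quotient of a finitely presented pro-$p$ group need not be finitely presented, so Theorem \ref{thm:main} does not pass formally to extensions of $k$. It does so because of the next lemma. Recall that $\LL(F_\infty)=\bigcup_n\LL(F_n)$, so that the cohomology of $G(F_\infty)$ is the direct limit of the cohomology of the groups $G(F_n)$.

\begin{lem}\label{lem:trace}
Let $F'/F$ be an extension of number fields of degree $m$. The kernel of the natural map
\[
H^2(G(F_\infty),\Q_p/\Z_p)\to H^2(G(F'_\infty),\Q_p/\Z_p)
\]
is annihilated by $2m$.
\end{lem}
\begin{proof}
Since $[F'_n:F_n]$ divides $m$, it suffices to prove the same statement for $G(F)$ and $G(F')$ and then to pass to the limit.

Let $Y$, $Y'$ and $\tilde Y$ be the spectra of the rings of integers of $F$, $F'$ and $\LL(F)$. The Hochschild--Serre spectral sequence of $\tilde Y\to Y$ gives an exact sequence
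\[
H^1_{\text{\'et}}(\tilde Y,\Q_p/\Z_p)^{G(F)}\to H^2(G(F),\Q_p/\Z_p)\stackrel{\iota}{\longrightarrow}H^2_{\text{\'et}}(Y,\Q_p/\Z_p).
\]
An element $\psi$ of the first group is a character of the absolute Galois group of $\LL(F)$ which is unramified at all finite places. Then $2\psi$ is unramified everywhere, and so it is zero by the maximality of $\LL(F)$. Thus $\ker\iota$ is annihilated by $2$.

The morphism $Y'\to Y$ is finite and flat of degree $m$. So there is a trace map on \'etale cohomology whose composite with pull-back is multiplication by $m$ (\cite{sga}, Expos\'e XVII, 6.2.3). If a class $\xi$ dies in $H^2(G(F'),\Q_p/\Z_p)$, then $\iota(\xi)$ dies on $Y'$. Hence $\iota(m\xi)=0$, and $2m\xi=0$.
\end{proof}

\begin{thm}\label{thm:spread}
Let $(q_1,\ldots,q_6)$ be admissible. Let $F$ be a number field in which every prime above $q_1,\ldots,q_6$ has ramification index divisible by $p$. Then $G(F_\infty)$ has an open subgroup with infinite relation rank. In particular, $G(F_\infty)$ is not finitely presented.
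\end{thm}
\begin{proof}
Let $F'=Fk$. The extension $F'/F$ is cyclic of degree $1$ or $p$. It is unramified, by Abhyankar's lemma and because $k$ is real. So $G(F'_\infty)$ is an open subgroup of $G(F_\infty)$.

By Theorem \ref{thm:main}, $H^2(G(k_\infty),\Q_p/\Z_p)$ is the Pontryagin dual of $\Lambda^p$. It therefore contains a copy of $(\Q_p/\Z_p)^s$ for every $s$. By Lemma \ref{lem:trace}, applied to $F'/k$, this subgroup maps to $H^2(G(F'_\infty),\Q_p/\Z_p)$ with finite kernel. Its image is again isomorphic to $(\Q_p/\Z_p)^s$. Since $H^2(G(F'_\infty),\F_p)$ maps onto the $p$-torsion of $H^2(G(F'_\infty),\Q_p/\Z_p)$, we get $r(G(F'_\infty))\geq s$ for all $s$.

The last statement follows because open subgroups of finitely presented pro-$p$ groups are finitely presented.
\end{proof}

\begin{cor}
For $F$ as in Theorem \ref{thm:spread}, $r(G(F_n))\to\infty$ as $n\to\infty$.
\end{cor}
\begin{proof}
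The direct limit of the groups $H^i(G(F_n),\F_p)$ is infinite for $i=1$ or for $i=2$. So $d(G(F_n))$ or $r(G(F_n))$ tends to infinity. But $r(G(F_n))\geq d(G(F_n))$, since $G(F_n)^{\mathrm{ab}}$ is finite.
\end{proof}

If tame ramification is allowed, finite presentation fails over every base field:

\begin{cor}
Let $F$ be any number field. Let $\Sigma$ be a finite set of rational primes which contains an admissible sequence $(q_1,\ldots,q_6)$ and does not contain $p$. Then the Galois group of the maximal pro-$p$ extension of $F_\infty$ unramified outside $\Sigma$ is not finitely presented.
\end{cor}
\begin{proof}
This extension contains $(Fk)_\infty$. If its Galois group were finitely presented, the open subgroup fixing $(Fk)_\infty$ would be too. There are finitely many primes of $(Fk)_\infty$ above $\Sigma$, and their inertia groups are procyclic. So $G((Fk)_\infty)$ would be finitely presented, contrary to Theorem \ref{thm:spread}.
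\end{proof}

\begin{rem}
Ozaki has conjectured that $G(F_\infty)$ is never a non-abelian free pro-$p$ group (see Fujii, \cite{fujii}). Open subgroups of free pro-$p$ groups are free, so the conjecture holds for all the fields of Theorem \ref{thm:spread}.
\end{rem}

We now show that the hypothesis of Theorem \ref{thm:spread} is usually satisfied in two natural families of abelian fields.

\begin{thm}\label{thm:density}
Let $p$ be any prime. The group $G(F_\infty)$ is finitely generated but not finitely presented

(a) for a set of density one of cyclic fields $F$ of degree $p$, ordered by conductor;

(b) for $F=\Q(\mu_m)$ and for its maximal real subfield, for a set of positive integers $m$ of density one.
\end{thm}
\begin{proof}
Finite generation follows from \cite{fw}. By Theorem \ref{thm:spread}, it is enough to show that, with density one, the conductor of $F$ in case (a), and the integer $m$ in case (b), is divisible by all six terms of some admissible sequence.

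Consider primes $q\equiv1\pmod{p^*}$. For any finite set of them, the conditions of divisibility by $q$ are independent, with densities
\[
\theta_q=\frac{p-1}{q+p-1}\ \mbox{ in case (a)},\qquad\theta_q=\frac1q\ \mbox{ in case (b)}.
\]
This is clear in case (b). In case (a) it is a special case of the main results of Wood, \cite{wood}.

Form a random set $S$ of such primes by including each $q$ independently with probability $\theta_q$. Fix an admissible sequence of length less than six. By Lemma \ref{lem:cheb}, the sum of $\theta_q$ over the primes $q$ which extend it is divergent. So, by the Borel--Cantelli lemma, $S$ almost surely contains one of these primes. There are only countably many such sequences, so almost surely every one of them can be extended by a member of $S$. Starting from the empty sequence, we see that $S$ almost surely contains an admissible sequence of length six.

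Given $\epsilon>0$, there is therefore a bound $y$ such that, with probability greater than $1-\epsilon$, the set $S$ contains an admissible sequence of six primes less than $y$. This event involves only finitely many primes. Its probability is thus equal to the density of the corresponding set of fields or integers. As $\epsilon$ is arbitrary, the theorem follows.
\end{proof}

\begin{exa}
For $p=2$ the sequence $(5,13,457,593,89,617)$ is admissible.

Condition (A1) is clear. For (A2), the primes $457$ and $593$ are non-residues modulo $5$ and modulo $13$, and the primes $89$ and $617$ are non-residues modulo $457$ and modulo $593$.

Square roots of $2$ modulo $457$, $593$, $89$ and $617$ are $80$, $142$, $25$ and $296$. So $\varepsilon_2$ reduces to $81$, $143$, $26$ and $297$ respectively. The first two of these are squares and the last two are not, which is (A3).

Finally, $457\equiv293^2\pmod{593}$, and both quartic symbols $\left(\frac{457}{593}\right)_4$ and $\left(\frac{593}{457}\right)_4$ equal $-1$. By Scholz's reciprocity law (\cite{lemm}, Proposition 5.8) their product is the quadratic character of $\varepsilon_{457}$ modulo $593$. This gives (A4).

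Thus Theorems \ref{thm:main} and \ref{thm:layers} apply to
\[
k=\Q\left(\sqrt{5\cdot13\cdot89\cdot457\cdot593\cdot617}\right).
\]
Moreover $G(F_\infty)$ is finitely generated but not finitely presented for every quadratic field $F$, real or imaginary, in which these six primes ramify.
\end{exa}

\begin{exa}
For $p=3$ the sequence $(43,61,307,523,37,127)$ is admissible. The first two primes are congruent to $7$ modulo $9$ and the others to $1$. Neither $307$ nor $523$ is a cube modulo $43$ or modulo $61$, and neither $37$ nor $127$ is a cube modulo $307$ or modulo $523$. The number $3$ is a cube modulo $307$ and modulo $523$, but not modulo $37$ or modulo $127$. Since $523-307=6^3$, each of $307$ and $523$ is a cube modulo the other.

So for each cyclic cubic field $k$ of conductor $37\cdot43\cdot61\cdot127\cdot307\cdot523$, the $3$-class groups of the layers $k_n$ have bounded rank, while their $3$-class field tower groups require $3^{n+1}+O(1)$ relations.
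\end{exa}

\end{document}
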